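# Controlled far-from-equilibrium quantum many-body dynamics to all orders in 1/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasenzer, Keßler and Pawlowski showed that the $s$-channel truncation of their causal flow equation coincides with the next-to-leading order of the 2PI $1/N$ expansion. They left open how accurate it is at strong coupling. Here an error bound is proved for this truncation and for all higher orders. It applies to the $N$-component Bose gas on a lattice, for Gaussian initial states with or without a condensate. At any coupling and on any finite time interval, the equations of order $k$ have a unique solution for large $N$. This solution differs from the exact field and two-time propagator by at most $(Bk^6/N)^{k+1}$, with $B$ independent of $k$, $N$ and the volume. The $s$-channel truncation thus has an error $O(N^{-2})$, and a suitable choice of $k$ gives $\exp(-cN^{1/6})$. Two examples show that the power $N^{-2}$ is optimal and that its coefficient can grow exponentially in time.

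## I. INTRODUCTION

Strongly interacting Bose gases far from equilibrium offer no small coupling to expand in. A widely used substitute is the inverse number of field components, $1/N$. Expanding the two-particle irreducible (2PI) effective action [1] in this parameter gives self-consistent causal equations for the field and the propagator [2–4].

Gasenzer, Keßler and Pawlowski [5] approached this dynamics through a flow in the end point of the closed time path. Their main result is that an $s$-channel truncation of the flow gives the 2PI equations at next-to-leading order (NLO). This identifies two approximations with each other, but compares neither with the exact evolution. The authors ask whether the approximation remains applicable at large interaction strength, and propose a self-consistency check. Later work integrated the flow in general truncations and studied energy conservation [6].

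Evidence for the accuracy of the 2PI expansion comes from numerical benchmarks, some of them beyond NLO [7]. An error of order $N^{-2}$ at NLO is expected from power counting [8,9], but power counting only classifies the terms of a formal series. Rigorous expansions to all orders exist for the mean-field limit of $N$ particles [10]. They do not treat self-consistent two-time equations or the limit of infinite volume. We are not aware of an error bound for the real-time 2PI $1/N$ equations at any order.

In this paper we prove such a bound at every order, for arbitrary coupling and uniformly in the volume. The proof requires no estimate of the omitted diagrams. The short-time Taylor coefficients of the exact correlation functions are polynomials in $1/N$, and bounds on time derivatives carry this information to any finite time. Markov's inequality for polynomials then controls the dependence on $1/N$.

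This last step adapts the polynomial method that Chen, Garza-Vargas, Tropp and van Handel developed for random matrices [11]. Continuation of short-time series was used for spin systems in Ref. [12]. Our density estimate follows the idea of bosonic propagation bounds [13], and the volume independence rests on an inequality of Mingo and Speicher [14].

Sect. II specifies the model and Sect. III the truncations. The error bound is derived in Sect. IV, and its sharpness is examined in Sect. V. Sect. VI concludes, and four appendices prove the supporting estimates.

## II. NON-EQUILIBRIUM QUANTUM FIELD THEORY

### A. Model

Let $\Lambda$ be a finite subset of $\mathbb Z^d$ or a discrete torus. The lattice form of the Bose gas of Ref. [5] is

$$
H=\sum_{x,y,\alpha}h_{xy}\,a^\dagger_{x\alpha}a_{y\alpha}+\frac{\lambda}{2N}\sum_x\Big(n_x+\frac N2\Big)^2,\qquad n_x=\sum_{\alpha=1}^Na^\dagger_{x\alpha}a_{x\alpha}. \tag{1}
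$$

The real symmetric matrix $h$ contains nearest-neighbour hopping and an external potential, and $J=\max_x\sum_y|h_{xy}|$. The coupling $\lambda$ may have either sign. We call $\alpha$ the flavour and write $\epsilon=1/N$.

With $a=(\Phi_1+i\Phi_2)/\sqrt2$ and the index $a=(i,\alpha)$, the interaction is $(\lambda/8N)\sum_x(\Phi_a\Phi_a)^2$. Up to a constant it is symmetrically ordered, so contractions within a vertex use the symmetrised propagator.

### B. Initial state and correlation functions

At time zero the flavours are independent and all in the same Gaussian state. Its mean $\phi_0$ and symmetrised covariance matrix $F_0$ obey

$$
\max_x|\phi_0(x)|^2\le\nu,\qquad \|F_0\|\le\nu, \tag{2}
$$

where $\|\cdot\|$ is the operator norm. Neither homogeneity nor spatial decay is assumed. A rotation in flavour space turns $\phi_0$ into a condensate $\sqrt N\phi_0$ in a single flavour.

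Let $\mathcal C$ be the closed time path from $0$ to $T$ and back, and let $\mathcal G$ be the connected contour-ordered propagator. Permutation symmetry of the flavours gives

$$
\langle\Phi_{i\alpha}\rangle=\phi_i,\qquad \mathcal G_{\alpha\beta}=(\delta_{\alpha\beta}-\epsilon)\,G+\epsilon L . \tag{3}
$$

The transverse and longitudinal propagators $G$ and $L$ are matrices in $(x,i)$. For $\lambda=0$ we write $\phi=\phi^0$ and $G=L=G_0$. A star denotes integration over $\mathcal C$ together with the sums over sites and indices.

Below, $C$ stands for constants that depend only on $\nu$ and $d$.

## III. DYNAMIC EQUATIONS

### A. Diagrams and their order

Let $\Psi[\phi,\mathcal G]$ be the sum of the vacuum diagrams in the background $\phi$ that stay connected when at most two propagators are cut. Diagrams with one vertex are included. We use the standard fact [1,4] that the perturbation series of $\phi$ and $\mathcal G$ solve, as formal power series,

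$$
\phi=\phi^0+G_0*Y,\qquad \mathcal G=G_0+G_0*\Sigma*\mathcal G . \tag{4}
$$

Here $Y=\delta\Psi/\delta\phi$ and $\Sigma=2\,\delta\Psi/\delta\mathcal G$ are obtained by removing a field or a propagator from each diagram.

Draw each vertex as two half-vertices $\Phi_a\Phi_a/2$ joined by an interaction line $-i\lambda\epsilon\,\delta_{\mathcal C}$. Propagators join the half-vertices into flavour lines, which are either closed or end on $\phi$ at both ends. Their values are

$$
N\big[(1-\epsilon)\operatorname{tr}(G\cdots G)+\epsilon\operatorname{tr}(L\cdots L)\big]\quad\text{and}\quad N\,\phi L\cdots L\phi ,
$$

respectively. A diagram with $v$ vertices and $l$ flavour lines therefore carries the factor $N\epsilon^j$, where $j=v-l+1\ge0$ is its *order*. The *truncation of order $k$* keeps the diagrams with $j\le k$ [2,3,7].

These diagrams have a simple structure. Call a line a bridge if removing it disconnects the diagram. No propagator is a bridge. If an interaction line is one, irreducibility forbids further vertices on either side of it. This leaves the Hartree diagrams, which make up the order $j=0$.

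In every other diagram each flavour line passes through at least two half-vertices. For $j=1$ each passes through exactly two, and the diagram is a ring. For $j\ge2$, those with two half-vertices form chains connecting the $l'$ others. The number $v'$ of chains, with single interaction lines included, satisfies $v'-l'=j-1$ and $2v'\ge3l'$. Hence $v'\le3(j-1)$. A chain or ring contains at most one open flavour line, since two could be cut.

### B. Resummed equations

Closed bubbles can be inserted into an interaction line that is not a bridge without changing the order or the irreducibility. Summing them replaces $-i\lambda\delta_{\mathcal C}$ by

$$
D=-i\lambda(\delta_{\mathcal C}-iI),\qquad I=\Pi-i\,\Pi*I,\qquad \Pi=\frac\lambda2\big[(1-\epsilon)G_{ij}G_{ij}+\epsilon L_{ij}L_{ij}\big]. \tag{5}
$$

Products without a star are pointwise in space and time. The Hartree potential is

$$
U=\frac\lambda2\big[\phi_i\phi_i+(1-\epsilon)G_{ii}+\epsilon L_{ii}\big], \tag{6}
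$$

with coinciding arguments. Eq. (4) now becomes

$$
\begin{aligned}
\phi&=\phi^0+G_0*(-iU\phi+Y'),\\
G&=G_0+G_0*(-iU\delta_{\mathcal C}+S^G)*G,\\
L&=G_0+G_0*(-iU\delta_{\mathcal C}+\phi D\phi+S^L)*L,
\end{aligned}\tag{7}
$$

where $\phi D\phi$ has entries $\phi_i(1)D(1,2)\phi_j(2)$ at space-time points $1,2$.

A diagram of order $j$ contributes to $Y'$ and $S^G$ with a factor $\epsilon^j$. In the equation for $L$ the factor is $\epsilon^{j-1}$ if an open flavour line is cut, and $\epsilon^j$ otherwise. Beyond the Hartree term, the only contribution without a factor $\epsilon$ is $\phi D\phi$.

Each chain gives at most two lines $D$, and cutting a bubble gives one more. Order $j$ thus contributes a finite sum of diagrams with at most $6j$ lines $D$. Each has the same combinatorial weight as its version with bare interaction lines. In this form the equations make sense for complex $\epsilon$.

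### C. $s$-Channel approximation

For $k=1$ one has

$$
Y'=\epsilon(DL)*\phi,\qquad S^G=\epsilon(D+D')G,\qquad S^L=\epsilon(D+D')L, \tag{8}
$$

with $D'=D*(\phi_iL_{ij}\phi_j)*D$. These are the NLO equations [2,3]. Ref. [5] derives them from the $s$-channel flow in detail for $\phi=0$, where $L=G$, and states the same equivalence for $\phi\ne0$. We take this identification from there and work with Eq. (7).

### D. Causality

A *kernel* $X(t,t')$ is given by two continuous matrix functions $X^>$ and $X^<$ on $[0,T]^2$. They apply when $t$ is later or earlier than $t'$ on $\mathcal C$. At coinciding contour times, propagators take the average value. We write $\|X\|$ for the supremum of the operator norms of $X^\gtrless$.

A *solution* consists of a continuous $\phi$ and two kernels $G,L$ that are symmetric under exchange of their arguments.

**Property 1.** For all real or complex parameter values, Eq. (7) has at most one solution. Its restriction to times up to $\tau$ solves the equations on the path that ends at $\tau$.

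This is proved in Appendix A. Every order therefore has the causal structure required in Ref. [5].

## IV. ACCURACY OF THE NONPERTURBATIVE TRUNCATIONS

### A. Error bound

Define

$$
V=\min\{|\Lambda|,(3+2JT)^d\},\qquad A=(J+|\lambda|V)\,T. \tag{9}
$$

**Theorem.** *There is a constant $C=C(\nu,d)$ with the following property. Let $k\ge1$ and suppose that*

$$
\eta_k=\frac{Ck^6e^{CA}}{N}\le1 .
$$

*Then the truncation of order $k$ has a unique solution on $\mathcal C$. For all components, sites and times up to $T$,*

$$
|\phi-\phi^{(k)}|\le\eta_k^{\,k+1},\qquad|\mathcal G-\mathcal G^{(k)}|\le\eta_k^{\,k+1}. \tag{10}
$$

No smallness of $\lambda$ or $T$ is assumed, and $A$ is bounded independently of $\Lambda$. Three consequences follow.

1. The $s$-channel truncation has an error of at most $C^2e^{2CA}/N^2$.
2. At fixed $J$ and $\lambda$, the error of any fixed order tends to zero up to times $c(\ln N)^{1/(d+1)}$, uniformly in the volume, for some $c>0$. On a fixed lattice this holds up to times $c\ln N$. At fixed time it holds for $|\lambda|\le c\ln N$.
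3. Let $\kappa_N=(N/Ce^{CA+1})^{1/6}\ge1$. The choice $k=\lfloor\kappa_N\rfloor$ gives an error of at most $e^{-\kappa_N}$.

### B. Derivation

We write $B$ for quantities of the form $Ce^{CA}$, with $C$ allowed to grow from line to line. Note that $V\le B$.

Let $f$ be one component of $\phi$ or $\mathcal G$ at fixed sites and contour times, with either $\alpha=\beta$ or $\alpha\neq\beta$. Let $f_N(z)$ be its exact value for the Hamiltonian $zH$, and $f^{(k)}(z,\epsilon)$ its truncated value. For the exact function, varying $z$ is the same as rescaling the times. Appendices B, C and D establish the following three properties.

**Property 2 (exact dynamics).** There are $M\le B$ and $1\le\Omega\le C(1+A)$ such that

$$
|\partial_z^mf_N(z)|\le M\,\Omega^m\,m!\qquad(0\le z\le1,\ \ 0\le m\le N). \tag{11}
$$

**Property 3 (from short to finite times).** Let $\Omega\ge1$ and $Q=2^{\lceil4\Omega\rceil}$. Let $f_N$, for $N\ge Q$, be any smooth functions that obey Eq. (11). Suppose that $\partial_z^mf_N(0)=P_m(1/N)$ for polynomials $P_m$ of degree at most $m$. Then there are numbers $c_j$ such that, for all $k\ge0$ and $N\ge Q$,

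$$
\Big|f_N(1)-\sum_{j=0}^k\frac{c_j}{N^j}\Big|\le36M\left[\frac{4Q^4(4k+4)^4}{N}\right]^{k+1}. \tag{12}
$$

If every $P_m$ is divisible by $\epsilon^{k+1}$, then $c_0=\dots=c_k=0$.

**Property 4 (truncated dynamics).**

(a) For $z=1$ and complex $|\epsilon|\le1/(Bk^6)$, Eq. (7) has a solution. It is holomorphic in $\epsilon$ and bounded by $B$.

(b) There is an $r>0$ such that the solution exists, and is holomorphic and bounded, for $|\epsilon|<r$ and $\operatorname{dist}(z,[0,1])<r$. This $r$ may depend on all parameters except $N$.

The theorem follows in three steps.

*Step 1: Agreement in perturbation theory.* A connected Feynman diagram with external legs and $v$ vertices carries a factor $\epsilon^vN^l$. Here $l\le v$ counts the flavour lines not attached to an external leg. The coefficient of $z^m$ involves only diagrams with $v\le m$. It is therefore a polynomial in $\epsilon$ of degree at most $m$, for both $f_N$ and $f^{(k)}$.

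All interaction terms in Eq. (7) carry a factor $z$, so the equations determine the Taylor coefficients recursively. The exact coefficients result from $k=\infty$.

The terms omitted at order $k$ are divisible by $\epsilon^{k+1}$ in the equations for $\phi$ and $G$, and by $\epsilon^k$ in the equation for $L$. Moreover, $L$ enters the first two equations only with a factor $\epsilon$. By induction on $m$, the exact and truncated coefficients of $\phi$ and $G$ agree modulo $\epsilon^{k+1}$, and those of $L$ modulo $\epsilon^k$. By Eq. (3), all Taylor coefficients of $f_N-f^{(k)}$ are divisible by $\epsilon^{k+1}$.

*Step 2: Agreement of the $1/N$ coefficients.* Properties 2 and 3 give the expansion (12) for the exact function.

By Property 4(b) and Cauchy's estimates, the difference $f_N(z)-f^{(k)}(z,1/N)$ also obeys Eq. (11) for large $N$, with some other constants. We enlarge $\Omega$ until this covers all $N\ge Q$. Step 1 and Property 3 then show that the difference is $O(N^{-k-1})$ at $z=1$.

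Consequently $c_0,\dots,c_k$ are the first Taylor coefficients of $f^{(k)}(1,\epsilon)$ in $\epsilon$. The size of the constants plays no role in this step.

*Step 3: The remainders.* For the exact function, $M$ and $Q$ are at most $B$. The right side of Eq. (12) is then at most $(Bk^4/N)^{k+1}$. For the truncated function, Property 4(a) and Cauchy's estimates give

$$
\Big|f^{(k)}(1,1/N)-\sum_{j=0}^k\frac{c_j}{N^j}\Big|\le2B\Big(\frac{Bk^6}{N}\Big)^{k+1}\qquad\text{for }N\ge2Bk^6 .
$$

Adding the two bounds and enlarging $C$ proves Eq. (10). Uniqueness is Property 1. ∎

## V. SHARPNESS OF THE BOUND

### A. Dynamics in the symmetric phase

Take one site, $h=0$, and a thermal state with $n>0$ particles per flavour. Let $f(t)=\langle a_\alpha(t)a_\alpha^\dagger(0)\rangle/(n+1)$. The occupation numbers are conserved and geometrically distributed, so

$$
f(t)=\big[(n+1)e^{i\theta/2}-ne^{-i\theta/2}\big]^{-N-1},\qquad\theta=\lambda t/N. \tag{13}
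$$

For $k=1$ the local self-energy produces the frequency $\omega=\lambda(1+\epsilon)(n+\frac12)$. Let $G_\omega$ be the free propagator with this frequency and occupation $n$. We try

$$
G=L=\gamma(u)\,G_\omega,\qquad u=|\lambda(t-t')|\sqrt{n(n+1)/N},\qquad\gamma(0)=1 .
$$

Then $\Pi=\lambda n(n+1)\gamma^2$ does not depend on the branches of $\mathcal C$. Hence $\Pi*\Pi=0$ and $I=\Pi$. The ansatz obeys the same boundary condition at the two ends of $\mathcal C$ as $G_0$, and the Dyson equation reduces to

$$
\gamma'(u)=-\int_0^u\gamma(s)^3\,\gamma(u-s)\,ds .
$$

Near $u=0$ this has the analytic solution $\gamma=1-u^2/2+u^4/6+O(u^6)$. By Property 1, $|f^{(1)}|=\gamma(u)$ there. With $b=\lambda^2t^2n(n+1)$, comparison with Eq. (13) at fixed $t$ gives

$$
|f^{(1)}(t)|-|f(t)|=\frac1{N^2}\Big(\frac b2+\frac{b^2}{24}\Big)+O(N^{-3}). \tag{14}
$$

The power $N^{-2}$ is therefore optimal.

At fixed small $u$ one has instead $|f|\to e^{-u^2/2}$ as $N\to\infty$. The difference then tends to $u^4/24+O(u^6)$, so the error does not vanish at $|\lambda|t\sim\sqrt N$. Ryzhov and Yaffe argued for a breakdown of time-local truncations on this scale [9]. The example shows that the self-consistent resummation does not avoid it.

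### B. Dynamics in the symmetry-broken phase

Take two sites with $h_{11}=h_{22}=-5/2$, $h_{12}=1/2$ and $\lambda=2$. Start from the coherent state with $\phi_0=(1,0)^T$ on both sites. Bars will denote the solution at $\epsilon=0$.

Here $\bar U=2$, the field is stationary, and $\bar G$ is a vacuum propagator. Closed loops of $\bar G$ through different times vanish, so $D=-i\lambda\delta_{\mathcal C}$.

The propagator $\bar L$ belongs to the quadratic Hamiltonians $q_1^2$ for the mode that is even under exchange of the sites, and $(q_1^2-q_2^2)/2$ for the odd mode. Here $[q_1,q_2]=i$. The even propagator $\bar L^{\rm e}$ grows polynomially, whereas

$$
\bar L^{\rm o}(s,s')=\tfrac12e^{s+s'}\xi\xi^T+O(e^{|s-s'|}),\qquad\xi=(1,-1)^T/\sqrt2 . \tag{15}
$$

Let $f(t)$ be the equal-time covariance of the even mode of $\Phi_1$ between two different flavours. This is a component of $\epsilon(L-G)$. By the theorem, $f=f^{(2)}+O(N^{-3})$.

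To first order in $\epsilon$, the equations for $k=1$ and $k=2$ differ only by a term $\epsilon\Sigma_2$ in $S^L$. At $\epsilon=0$, $L$ does not feed back into $\phi$, $G$ or the self-energies. Therefore

$$
\lim_{N\to\infty}N^2(f-f^{(1)})=(\bar L*\Sigma_2*\bar L)^{\rm e}_{11}(t,t).
$$

Only diagrams without closed flavour lines contribute to $\Sigma_2$. At order $j=2$ these have $v+1$ propagators, and irreducibility forces $v=2$. The remaining diagram is $-\frac12\lambda^2\epsilon\iint\phi^TLL^TL\phi$, where $L=L(1,2)$ is a $2\times2$ matrix. It gives

$$
\Sigma_2=-\lambda^2\big(\phi\phi^T\bar L^T\bar L+\bar L\phi\phi^T\bar L+\bar L\bar L^T\phi\phi^T\big).
$$

In the site basis, the growing part of $\bar L$ is $\pm\frac14e^{s+s'}\xi\xi^T$. The even projection of $\Sigma_2$ thus has a leading term proportional to $e^{2(s+s')}$, whose $22$ entry is $-\frac18e^{2(s+s')}$. All other terms are bounded by a polynomial times $e^{2\max(s,s')}$.

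The leading term is independent of the branches, so each external leg reduces to a commutator:

$$
\int_{\mathcal C}\bar L^{\rm e}_{1j}(t,s)\,e^{2s}ds=\frac i2\,\delta_{j2}\,(e^{2t}-1).
$$

It follows that, for large $t$,

$$
\lim_{N\to\infty}N^2\big(f(t)-f^{(1)}(t)\big)=\frac{e^{4t}}{32}+O(e^{3t}). \tag{16}
$$

On a fixed lattice, the form $Ce^{CT}/N^2$ of the $s$-channel error bound is therefore optimal up to the value of $C$.

## VI. CONCLUSIONS

The $s$-channel truncation of Ref. [5] is a controlled approximation to the lattice Bose gas at any coupling, with or without a condensate. Its error is of order $N^{-2}$ uniformly in the volume, and this bound needs no evaluation of the six-point function. Each further order of the 2PI expansion gains another power of $1/N$. Letting the order grow with $N$ gives stretched-exponential accuracy.

The constant $C$ has not been optimised, so the theorem gives no numerical guarantee at moderate $N$. It does not cover the continuum limit, the relativistic model, or kinetic times of order $N$. Sect. V shows that an extension to such times would require further assumptions on the system and its state. We do not know whether the power $T^{d+1}$ in the volume-independent exponent can be reduced.

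## APPENDIX A: IMPLICATIONS FROM CAUSALITY

Consider a function that depends on its contour variables only through their real values and their order on $\mathcal C$. Integrate one variable over $\mathcal C$, with the others ordered as $t_1,\dots,t_n$. The result is a sum of oriented real integrals,

$$
\int_0^{t_1}+\int_{t_1}^{t_2}+\dots+\int_{t_n}^0 .
$$

It is a function of the same type and involves no time later than $\max t_i$.

Hence every self-energy diagram is a kernel or a term proportional to $\delta_{\mathcal C}$, and $Y$ is a function of real time. Their values up to time $\tau$ depend only on $\phi,G,L$ up to $\tau$.

For two kernels this gives the Langreth rules [15]

$$
(X*X')^\gtrless=X^RX'^\gtrless+X^\gtrless X'^A,\qquad(X*X')^{R,A}=X^{R,A}X'^{R,A}.
$$

The products on the right are real-time convolutions, and $X^{R,A}=\pm\theta(\pm(t-t'))(X^>-X^<)$. Thus $(X^{*(n+1)})^\gtrless=\sum_{p+q=n}(X^R)^pX^\gtrless(X^A)^q$. Retarded and advanced products are time ordered, so

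$$
\|X^{*(n+1)}\|\le\|X\|\frac{(4T\|X\|)^n}{n!},\qquad\Big\|\sum_{n\ge1}X^{*n}\Big\|\le\|X\|\,e^{4T\|X\|}. \tag{A1}
$$

The Neumann series for $(1-X)^{-1}$ therefore always converges. In particular, $I$ and $D$ are entire functions of $G$, $L$ and $\epsilon$.

Now take two solutions, and let $\mu(\tau)$ be the supremum norm of their difference up to time $\tau$. The self-energies and $Y$ are causal and Lipschitz on bounded sets. The Neumann series gives

$$
G-\tilde G=G*(\Sigma^G-\tilde\Sigma^G)*\tilde G,
$$

where $\Sigma^G$ is the bracket in the second line of Eq. (7). The same holds for $L$, and $\phi-\tilde\phi=G_0*(Y-\tilde Y)$. Hence $\mu(\tau)\le\text{const}\int_0^\tau\mu(s)\,ds$, and $\mu=0$ by Gronwall's inequality. This proves Property 1.

## APPENDIX B: BOUNDS ON THE EXACT DYNAMICS

$H$ conserves the total particle number, whose sectors are finite dimensional. All moments of this number are finite initially. Operator identities can therefore be verified sector by sector, and $f_N(z)$ is smooth.

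*Step 1: Local densities.* There is a $\sigma=\sigma(\nu)\in(0,1]$ such that initially $\langle e^{\sigma a^\dagger_{x\alpha}a_{x\alpha}}\rangle\le2$. Indeed, $\langle e^{\sigma(a^\dagger a+1)}\rangle$ is the average of $\exp[(1-e^{-\sigma})|\zeta|^2]$ over the Husimi distribution of $\zeta$. This is a Gaussian whose mean and covariance are bounded by Eq. (2).

Fix a site $x$ and set

$$
\kappa=\frac1{1+JT},\qquad w_y(t)=\frac\sigma V\,e^{-\kappa|x-y|-2J\kappa t},\qquad W=\sum_yw_yn_y ,
$$

where $|x-y|$ is the $\ell^1$ distance. Since $\coth(\kappa/2)\le3+2JT$, we have $\sum_yw_y\le\sigma$. Also $w_x(t)\ge\sigma/(e^2V)$ for $t\le T$.

The interaction commutes with $W$. Hence $\partial_t\langle e^W\rangle_t=\langle e^{W/2}Ke^{W/2}\rangle_t$, where $K$ is the second quantisation of the Hermitian matrix

$$
\dot w_y\,\delta_{yy'}+2i\,h_{yy'}\sinh\frac{w_{y'}-w_y}2 .
$$

For neighbouring sites, $2|\sinh((w_{y'}-w_y)/2)|\le2\kappa w_y$. The off-diagonal row sums are thus at most $2J\kappa w_y=-\dot w_y$, and $K\le0$.

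By Hölder's inequality, $\langle e^W\rangle_0\le\max_y\langle e^{\sigma n_y}\rangle_0\le2^N$. We obtain

$$
\langle e^{\sigma n_x/(e^2V)}\rangle_t\le2^N .
$$

Put $\chi_x=n_x/N+3$. The inequality $u^p\le(p/e)^pe^u$ with $p=3N$ gives

$$
2\,\langle\chi_x^{3N}\rangle_t^{1/3N}\le R,\qquad R=CV\ge1, \tag{B1}
$$

for all $x$ and $t\le T$.

*Step 2: Nested commutators.* For $E_{xy}=\epsilon\sum_\alpha a^\dagger_{x\alpha}a_{y\alpha}$ one finds

$$
\begin{aligned}
[H,a_{x\alpha}]&=-\sum_yh_{xy}a_{y\alpha}-\frac\lambda2\big(a_{x\alpha}+\{E_{xx},a_{x\alpha}\}\big),\\
[H,E_{xy}]&=\sum_u(h_{ux}E_{uy}-h_{yu}E_{xu})+\frac\lambda2\{E_{xx}-E_{yy},E_{xy}\}.
\end{aligned}
$$

The $m$-fold commutator $\operatorname{ad}_H^m\Phi_{i\alpha}$ is therefore a combination of monomials $O_\alpha$. Each contains one factor $a_\alpha$ or $a_\alpha^\dagger$ and $p\le m$ factors $E$.

Give such a monomial the weight $R^p$ times the modulus of its coefficient. Commuting one factor with $H$ multiplies the weight by at most $2(J+|\lambda|R)$, and the $m$th commutator acts on at most $m$ factors. The total weight is at most $\sqrt2\,m!\,[2(J+|\lambda|R)]^m$.

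*Step 3: Size of a monomial.* Let $m\le N$. Each factor shifts the occupations $(n_x)$ by a fixed amount, and the accumulated shift at any site is at most $2N$. On a joint eigenspace of the $n_x$, the norm of $E_{uv}$ is at most $(n_u+n_v)/N$. Also

$$
\sum_\alpha\|a_{x\alpha}\psi\|^2\le\sum_\alpha\|a^\dagger_{x\alpha}\psi\|^2=(n_x+N)\|\psi\|^2 .
$$

Different eigenspaces are mapped to orthogonal ones. Therefore

$$
\epsilon\sum_\alpha O_\alpha^\dagger O_\alpha\le\chi_x\prod_{i=1}^p(\chi_{u_i}+\chi_{v_i})^2 .
$$

The $\chi_x$ commute, and $2p+1\le3N$. Flavour symmetry, Hölder's inequality and Eq. (B1) give $\langle O_\alpha^\dagger O_\alpha\rangle_t\le R^{2p+1}$. With Step 2,

$$
\big\langle(\operatorname{ad}_H^m\Phi)^\dagger\operatorname{ad}_H^m\Phi\big\rangle_t^{1/2}\le\sqrt{2R}\;m!\,[2(J+|\lambda|R)]^m .
$$

Apply Leibniz's rule and the Cauchy–Schwarz inequality to $\langle\Phi(zt)\Phi(zt')\rangle$ and to $\phi(zt)\phi(zt')$. Using $m+1\le2^m$, we obtain Eq. (11) with $M=4R$ and $\Omega=1+4T(J+|\lambda|R)$. The same bound holds for $\phi$. This proves Property 2.

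## APPENDIX C: FROM SHORT TO FINITE TIMES

*Step 1: Continuation in $z$.* Fix $n\ge1$ and put $q=Qn$. For $f\in C^q[0,1]$ define

$$
u_m(z)=\frac{|\partial_z^mf(z)|}{\Omega^mm!},\qquad\|f\|_q=\max_{m\le q}\ \sup_zu_m(z).
$$

Suppose that $\|f\|_q\le1$ and that $u_m(0)=0$ for $m<q$. We claim that $|f(1)|\le2^{-n}$.

Assume that at some $z$, for an even $p\le q$, one has $u_m(z)\le2^{m-p}$ for all $m<p$. For $0\le s\le1/(4\Omega)$, Taylor's formula with the remainder at the $p$th derivative gives

$$
u_m(z+s)\le\sum_{j=0}^{p-m}\binom{m+j}j4^{-j}\,2^{m+j-p}\le2^{2m+1-p}.
$$

For $m<p/2$ this is at most $2^{m-p/2}$. The assumption thus holds at $z+s$ with $p$ halved. It holds at $z=0$ with $p=q$. After $\lceil4\Omega\rceil$ equal steps it holds at $z=1$ with $p=n$, which proves the claim.

The functional $f\mapsto f(1)$ therefore has norm at most $2^{-n}$ on the subspace where the first $q$ Taylor coefficients vanish. Extend it from there with the same norm by the Hahn–Banach theorem. The extension differs from $f(1)$ by a linear combination of these coefficients. Hence there are numbers $\beta_m$, independent of $f$, with

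$$
\Big|f(1)-\sum_{m<q}\beta_m\,\partial_z^mf(0)\Big|\le2^{-n}\|f\|_q .
$$

The polynomial $p_n=\sum_{m<q}\beta_mP_m$ has degree less than $q$ and satisfies

$$
|f_N(1)-p_n(1/N)|\le M2^{-n}\qquad(N\ge Qn). \tag{C1}
$$

With $p_0=0$ this also holds for $n=0$ and $N\ge Q$.

*Step 2: Markov's inequality.* A polynomial $p$ of degree at most $q$ on an interval of length $\ell$ obeys $\sup|p'|\le(2q^2/\ell)\sup|p|$; see Ref. [11], Lemma 4.1. Take $\ell=1/(2q^2)$, for which the factor is $\ell^{-2}=4q^4$, and consider $\Delta_n=p_n-p_{n-1}$.

By Eq. (C1), $|\Delta_n|\le3M2^{-n}$ at the points $1/N$ in $[0,\ell]$. Every point of this interval lies within $\ell^2/2$ of one of them. Hence $\sup|\Delta_n|\le3M2^{-n}+\frac12\sup|\Delta_n|$. Repeated use of Markov's inequality gives

$$
\sup_{[0,\ell]}|\partial_\epsilon^j\Delta_n|\le6M2^{-n}(4q^4)^j. \tag{C2}
$$

*Step 3: Summation.* Define $c_j=\sum_{n\ge1}\partial_\epsilon^j\Delta_n(0)/j!$, which converges by Eq. (C2). Given $N$, put $x_n=4(Qn)^4/N$. Let $n_*\ge0$ be the largest integer with $2(Qn_*)^2\le N$.

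For $n\le n_*$, the value $\Delta_n(1/N)$ differs from its Taylor polynomial of degree $k$ by at most $6M2^{-n}x_n^{k+1}$.

For $n>n_*$ we have $x_n>1$. The Taylor polynomial itself is then at most $6eM2^{-n}x_n^{k+1}$.

Finally, $|f_N(1)-p_{n_*}(1/N)|\le M\sum_{n>n_*}2^{-n}$.

The left side of Eq. (12) is thus at most $18M\sum_n2^{-n}x_n^{k+1}$. The sum $\sum_nn^p2^{-n}$ is twice the number of ordered partitions of a set of $p$ elements, and so at most $2p^p$. Taking $p=4k+4$ gives Eq. (12).

If all $P_m$ are divisible by $\epsilon^{k+1}$, so are all $\Delta_n$, and $c_0,\dots,c_k$ vanish. This proves Property 3.

## APPENDIX D: SOLUTION OF THE TRUNCATED EQUATIONS

Let $X=(\phi,G,L)$, with norm $\sup|\phi|+\|G\|+\|L\|$. Define $\mathcal T(X,\epsilon)$ as follows. Evaluate $Y$ and the self-energies at $X$. Then take the right side of the first line of Eq. (7), and solve the other two lines as linear equations.

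By Eq. (A1), $\mathcal T$ is entire in $X$, $\epsilon$ and $z$. It preserves the symmetry of the kernels, and its fixed points are the solutions.

For a self-energy $S$, let $|S|_1$ be the integral of its operator norm over both contour times, taken with positive measure and including $\delta_{\mathcal C}$ terms. Then $\|G*S*G'\|\le\|G\|\,|S|_1\|G'\|$.

*Step 1: The solution at $\epsilon=0$.* Here $\bar\phi$ and $\bar G$ solve the Hartree equations. They evolve by the orthogonal flow generated by $h+\bar U(t)$. They therefore exist for all times, and $\|\bar G\|\le\nu+\frac12$.

With the weights of Appendix B, $\sum_yw_y|\bar\phi(y)|^2$ does not increase, because $\dot w+i[h,w]\le0$ by the same row-sum estimate. Thus $|\bar\phi|^2\le e^2\nu V$ and $|\bar U|\le C|\lambda|V$.

Let $g$ be the propagator in a potential $U$. The last line of Eq. (7) with $S^L=0$ is solved by

$$
g+g*(\phi\tilde D\phi)*g, \tag{D1}
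$$

where $\tilde D$ is given by Eq. (5) with $\Pi$ replaced by $\Pi+\lambda\phi_ig_{ij}\phi_j$.

The norm of an entrywise product of matrices is at most the product of their norms. At the Hartree solution this gives $\|\Pi\|\le C|\lambda|$, and also $\|\lambda\phi_ig_{ij}\phi_j\|\le C|\lambda|V$. Eq. (A1) then yields $|D|_1,\ |\tilde D|_1,\ \|\bar L\|\le B$.

*Step 2: Bounds on diagrams.* Consider a neighbourhood

$$
\|X-\bar X\|\le1/B,\qquad|\epsilon|k^6\le1/B . \tag{D2}
$$

For sufficiently large $B$, we have $\|\Pi\|\le C|\lambda|$ there, and $\int_{\mathcal C}\max_x|U-\bar U|\,|dt|\le1/(2\|\bar G\|)$. A geometric series gives $\|g\|\le2\|\bar G\|$. The bounds of Step 1 on $D$, $\tilde D$ and (D1) therefore persist.

To remove the volume dependence we use the estimate of Ref. [14] for input-output graphs:

> Take a directed acyclic graph in which every node lies on a path from a source to a sink, with one source and one sink. Attach a matrix to each edge and sum the product of their entries over the indices of all other nodes. The resulting matrix has operator norm at most the product of the norms of the edge matrices.

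Our nodes are the half-vertices. Before the functional derivative is taken, each graph has no bridge and has degree at most three, so it has no cut node either. For any edge with ends $s,t$, such a graph has an $st$-numbering [16]. This is an ordering that starts at $s$ and ends at $t$, in which every other node has an earlier and a later neighbour. Removing that edge and orienting the others by this ordering gives a graph of the required kind.

Fix all times, and fix the index $i$ at each half-vertex. Absorb the factors $\phi$ into adjacent lines as diagonal matrices. A self-energy diagram is then bounded by the product of the norms of its lines. For a diagram of $Y'$, remove an edge at the external node. The value at a site is a diagonal element of the product of this edge with the rest, so the same bound applies.

For $v$ lines $D$ there are $4^v$ choices of indices. Each half-vertex belongs to exactly one line $D$, so the time integrals give $|D|_1^v$. Apart from its weight and its explicit power of $\epsilon$, the diagram is thus at most $B^v$.

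Counting the choices of fields $\phi$ and the Wick pairings bounds the sum of the weights by

$$
\frac{2^{4v}(4v+1)!!}{8^v\,v!}\le(Cv)^v .
$$

Since $v\le6j$, we obtain

$$
|S^G|_1+|S^L|_1+\int_{\mathcal C}\max_x|Y'|\,|dt|\le\sum_{j=1}^k|\epsilon|^{\max(1,j-1)}(Bj^6)^j\le B|\epsilon|k^6 .
$$

For the last inequality we shrink the neighbourhood (D2) and use $j^6\le64^{j-1}$.

After a further shrinking, geometric series in $S^G$ and $S^L$ bound the last two components of $\mathcal T$ by $B$. In the first component, $G_0$ acts on a function of real time and reduces to the retarded propagator. Its norm on $\ell^\infty(\Lambda)$ is at most $Ce^{J(t-s)}$. Hence $\|\mathcal T\|\le B$ on a neighbourhood of the form (D2).

*Step 3: The linearised equations.* Let $\mathcal T'$ be the derivative with respect to $X$ at $(\bar X,0)$. It does not depend on $\delta L$. With $\delta U=\frac\lambda2(2\bar\phi_i\delta\phi_i+\delta G_{ii})$, its first two components are

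$$
-iG_0*(\bar U\delta\phi+\delta U\bar\phi),\qquad-i\,\bar G*\delta U*\bar G .
$$

Let $\mu(\tau)$ be $\sqrt V\sup|\delta\phi|+\|\delta G\|$, restricted to times up to $\tau$. The corresponding quantity for the image is at most

$$
C|\lambda|V\int_0^\tau e^{J(\tau-s)}\mu(s)\,ds .
$$

The Neumann series for these two components is therefore bounded by $B$. The third component is a linear function of $(\delta\phi,\delta G)$, of norm at most $B$ by Step 2 and Cauchy's estimate. It follows that $\|(1-\mathcal T')^{-1}\|\le B$.

*Step 4: The fixed point.* With $X=\bar X+\Delta$, the equations read

$$
\Delta=(1-\mathcal T')^{-1}\big[\mathcal T(\bar X+\Delta,\epsilon)-\bar X-\mathcal T'\Delta\big].
$$

By Steps 2 and 3 and Cauchy's estimates, there is a $B_*=Ce^{CA}\ge1$ such that the right side is at most $B_*(\|\Delta\|^2+|\epsilon|k^6)$ whenever $\|\Delta\|$ and $|\epsilon|k^6$ are at most $1/B_*$.

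Put $\varrho=1/(16B_*)$ and let $|\epsilon|k^6\le\varrho^2$. The ball of radius $\varrho$ is then mapped into the ball of radius $\varrho/8$. On the ball of radius $\varrho/2$ the derivative is at most $1/4$, again by Cauchy's estimate. The iteration converges uniformly to a fixed point that is holomorphic in $\epsilon$. This proves Property 4(a).

Steps 1 and 3 apply equally to $(zh,z\lambda)$ for every $z\in[0,1]$. The holomorphic implicit function theorem gives a solution near each point $(z,\epsilon=0)$. By Property 1 these solutions agree where they overlap. Compactness of $[0,1]$ then proves Property 4(b).
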